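\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Singular Curves of Low Degree via Conductors]{Singular Curves of Low Degree via Fibers and Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buczy\'nski, Ilten, and Ventura classified the configurations of singularities that arise when a smooth linearly normal curve of large degree is projected from a point, a line, or a plane. We give a short, self-contained proof of their theorem. We describe each singularity by two divisors on the normalization, its fiber and its conductor. Nakayama's lemma shows which pairs of divisors occur. The 21 types, their normal forms, their Schubert conditions, and their codimensions then follow from uniform arguments.
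\end{abstract}
\keywords{Projective curves, curve singularities, conductor, multifiltration, Schubert variety}
\subjclass[2020]{Primary: 14H20; Secondary: 14N15, 14H50}
\maketitle

\section{Introduction}
\subsection{Motivation and Background}
Which singularities can a smooth curve acquire under a linear projection, and how special must the center be to produce them? For a linearly normal curve of large degree and a center of dimension at most two, Buczy\'nski, Ilten, and Ventura \cite{BIV} answered both questions. There are 21 types of singularities, and the corresponding centers move in families of Schubert varieties.

Their proof studies the \emph{gap function} of a singularity, a function on $\mathbb Z_{\geq0}^r$, where $r$ is the number of branches. They bound it by a lattice path argument and list its possible values by a case analysis. Normal forms, rank conditions, and Schubert varieties are then found type by type, and configurations are handled by Schubert calculus. The purpose of this note is to reach the same conclusions without these steps.

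\subsection{Our Approach and Results}
The ground field $\KK$ is algebraically closed, of any characteristic, and curves are integral and projective. We write $\rho_a$ and $\rho_g$ for the arithmetic and geometric genus. The first result of \cite{BIV} is a case of Castelnuovo's bound.

\begin{thm}[See \S\ref{sec:bound}]\label{thm:1}
A non-degenerate curve $C\subset\PP^n$ of degree $d<2n$ has $\rho_a\leq d-n$.
\end{thm}

A singular point of a curve determines two divisors on the normalization: the scheme-theoretic fiber $D$ and the conductor $B$. We call their vectors of coefficients, up to reordering the branches, the \emph{type} of the point. For singularity degree $\delta\leq 3$, this agrees with the notion used in \cite{BIV}; see \S\ref{sec:normal}. The key observation is that, apart from two double points, $\delta\le3$ forces $B\leq 2D$, and the maximal ideal is then either the ideal of $D$ or a hyperplane in it. The classification thus amounts to listing partitions of $2$, $3$, and $4$.

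\begin{table}[t]
\footnotesize
\begin{tabular}{|c|l|l|l|l|l|l|}
\hline
Kind & ID & Singularity & $D$ & $B$ & Partition & Codim.\\
\hline
(a)&{\bf 1.1}&Cusp&$2$&$D$&$n$&$n-1$\\
&{\bf 1.2}&Node&$1,1$&$D$&$n$&$n-2$\\
&{\bf 2.1.a}&$(3,4,5)$-cusp&$3$&$D$&$n,n$&$2n-1$\\
&{\bf 2.2.b}&Cusp, smooth branch&$2,1$&$D$&$n,n$&$2n-2$\\
&{\bf 2.3}&Ordinary triple point&$1,1,1$&$D$&$n,n$&$2n-3$\\
&{\bf 3.1.a}&$(4,5,6,7)$-cusp&$4$&$D$&$n,n,n$&$3n-1$\\
&{\bf 3.2.a}&$(3,4,5)$-cusp, smooth branch&$3,1$&$D$&$n,n,n$&$3n-2$\\
&{\bf 3.2.c}&Two independent cusps&$2,2$&$D$&$n,n,n$&$3n-2$\\
&{\bf 3.3.a}&Cusp, two smooth branches&$2,1,1$&$D$&$n,n,n$&$3n-3$\\
&{\bf 3.4}&Ordinary quadruple point&$1,1,1,1$&$D$&$n,n,n$&$3n-4$\\
\hline
(b)&{\bf 2.1.b}&$(2,5)$-cusp&$2$&$2D$&$n,n-1$&$2n-2$\\
&{\bf 2.2.a}&Tacnode&$1,1$&$2D$&$n,n-1$&$2n-3$\\
&{\bf 3.1.b}&$(3,5,7)$-cusp&$3$&$5$&$n,n,n-1$&$3n-2$\\
&{\bf 3.2.b}&$(2,5)$-cusp, smooth branch&$2,1$&$4,1$&$n,n,n-1$&$3n-3$\\
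&{\bf 3.2.d}&Cusp, collinear branch&$2,1$&$3,2$&$n,n,n-1$&$3n-3$\\
&{\bf 3.3.b}&Tacnode, smooth branch&$1,1,1$&$2,2,1$&$n,n,n-1$&$3n-4$\\
&{\bf 3.1.c}&$(3,4)$-cusp&$3$&$2D$&$n,n,n-2$&$3n-3$\\
&{\bf 3.2.e}&Cusp, coplanar branch&$2,1$&$2D$&$n,n,n-2$&$3n-4$\\
&{\bf 3.3.c}&Planar triple point&$1,1,1$&$2D$&$n,n,n-2$&$3n-5$\\
\hline
(c)&{\bf 3.1.d}&$(2,7)$-cusp&$2$&$3D$&see {\bf 2.1.b}&$3n-3$\\
&{\bf 3.2.f}&Node, third order contact&$1,1$&$3D$&see {\bf 2.2.a}&$3n-4$\\
\hline
\end{tabular}
\medskip
\caption{The 21 types. The ID, taken from \cite{BIV}, begins with $\delta$ and the number of branches $r$. Type {\bf 3.4} is also labeled {\bf 3.3.d} there.}\label{table}
\end{table}

Let $X$ be a smooth curve of genus $\rho_g$, embedded in $\PP(V)$ by a line bundle $\mcL$ of degree $d$, where $V=H^0(X,\mcL)^*$. Distinct points $P_1,\ldots,P_r\in X$ give the \emph{multifiltration}
\[
\F^\alpha(P_1,\ldots,P_r)=H^0\Big(X,\mcL\big(-\textstyle\sum\alpha_jP_j\big)\Big)^\perp\subset V
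\]
by spans of osculating spaces. We call {\bf 2.1.b}/{\bf 3.1.d} and {\bf 2.2.a}/{\bf 3.2.f} the \emph{exceptional pairs}. The main theorem of \cite{BIV}, their Theorem 1.2, is the following.

\begin{thm}[See \S\ref{sec:project}]\label{thm:2}
Suppose that $2\ell<d-2\rho_g$ and that $n=\dim V-\ell-1$ exceeds $2$.
\begin{enumerate}
\item The projection of $X$ from $\PP(L)$, where $L\in G(\ell,V)$, is birational and given by a basepoint free system if and only if $\PP(L)\cap X=\emptyset$.
\end{enumerate}
Let $U$ be the open set of these $L$, let $C_L$ be the image of $X$, and suppose also that $\ell\leq3$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The numbers $\dim L\cap\F^\alpha$ determine the singular points of $C_L$ and their types, up to the ambiguity within each exceptional pair.
\item Every singular point of $C_L$ has one of the 21 types in Table~\ref{table}.
\item Fix a type with $\delta\leq\ell$ and $r$ branches, counting an exceptional pair as one type with the data of its first member. Let $N\subset U$ consist of those $L$ for which $C_L$ has such a point. Then $N$ is the finite-to-one image of a non-empty open subset of an $r$-parameter family of Schubert varieties, whose flags come from the multifiltrations. The partition, and the codimension of $N$, are as in Table~\ref{table}. Except for the node when $\ell\geq2$ and the cusp when $\ell=3$, the set $N$ is open in the union of these Schubert varieties, and so is locally closed.
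\item For any tuple $\tau$ of types, the set $U_\tau\subset U$ of those $L$ for which $C_L$ has exactly these singularities is locally closed. It is non-empty if and only if the singularity degrees add up to at most $\ell$. Its codimension is then the sum of the corresponding entries of Table~\ref{table}.
\end{enumerate}
\end{thm}

Taking $X=\PP^1$ gives all configurations of singularities on non-degenerate rational curves with $d-n\leq3$ and $d<2n$.

\begin{rem}
The exceptions in (4) do not appear in \cite{BIV}, but in those cases $N$ is not locally closed. The set of centers for which the given singularity is the \emph{only} one is always open in the union of the Schubert varieties. Both facts are proved in Remark~\ref{rem:literal}. In (5) we treat the members of an exceptional pair separately, so the last two codimensions in Table~\ref{table} are not listed in \cite{BIV}.
\end{rem}

\subsection{Related Work and Organization}
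The theorems, the multifiltrations, and the idea of comparing $\dim L\cap\F^\alpha$ with codimensions in the normalization are due to \cite{BIV}. We use none of the results of that paper. Our proof of Theorem~\ref{thm:1} is the classical proof of Clifford's theorem by Hopf's lemma \cite[Chapter III]{ACGH}, applied on the singular curve; for Clifford's theorem in that setting, see the appendix of \cite{EKS}, and \cite{FT}. We claim no novelty for this step.

The singularities of kind (a) are those defined by a modulus \cite[Chapter IV]{Serre}, called partition curves in \cite{BC}; see \cite{Stevens} for these and for the Gorenstein singularities with $\delta=\deg D$. Parameter spaces of subalgebras go back to Ishii \cite{Ishii}, and Bozlee, Guevara, and Smyth \cite{BGS} stratify them using conductors. For rational curves, multiple points are detected by secant spaces in \cite{BGI}, and codimensions are estimated using semigroups in \cite{CFM}. Ilten and Mokhtar \cite[\S2.1]{IM} factor a projection of a rational curve as a projection that creates all the singularities, followed by an isomorphic one. Proposition~\ref{prop:exist} uses the same factorization to construct and count projections.

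The local classification is in \S\ref{sec:local}, and the genus bound is in \S\ref{sec:bound}. We combine them in \S\ref{sec:project} to prove Theorem~\ref{thm:2}.

\section{Fibers and Conductors}\label{sec:local}
\subsection{Preliminaries}
Let $S=\prod_{j=1}^r\KK[[t_j]]$, with closed points $P_1,\ldots,P_r$. An effective divisor $A=\sum\alpha_jP_j$ gives an ideal $S(-A)=\prod t_j^{\alpha_j}\KK[[t_j]]$ of codimension $\deg A$, and every ideal of finite codimension has this form. Divisors are compared coefficientwise.

\begin{defn}
A \emph{singularity} is a local subalgebra $(R,\mfm)$ of $S$, different from $S$, that contains some $S(-A)$. Its \emph{degree} is $\delta=\dim S/R$. Its \emph{fiber} $D$ is defined by $\mfm S=S(-D)$, and we set $e=\deg D$. Its \emph{conductor} $B$ is the least divisor with $S(-B)\subset R$.
\end{defn}

The completed local ring of a singular point of a curve is a singularity inside its normalization. We have $B\geq D$, and $D$ involves every $P_j$. A general $x\in\mfm$ has minimal order on every branch, so $xS=S(-D)$; we fix such an $x$. Then $S$ and $\mfm$ are free of rank $e$ over $\KK[[x]]\subset R$. Since moreover $R\subset\KK+xS$, we obtain
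\begin{equation}\label{eq:embdim}
\dim\mfm/\mfm^2\leq\dim\mfm/x\mfm=e\leq\delta+1.
\end{equation}
Also $e\geq2$, for otherwise $S=R+\mfm S$, and $S=R$ by Nakayama's lemma.

\subsection{The Classification for $\delta\leq3$}
\begin{prop}\label{prop:key}
A singularity with $\delta\leq3$ is of one of three kinds:
\begin{enumerate}
\item[(a)] $\delta=e-1$, $B=D$, and $\mfm=S(-D)$;
\item[(b)] $\delta=e$, $B\leq 2D$, $\deg(B-D)\geq2$, and $\mfm$ is a hyperplane in $S(-D)$;
\item[(c)] $\delta=3$, $e=2$, $B=3D$, and $R=\KK[[x]]+x^3S$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\mfm+x^2S=xS$, then Nakayama's lemma for the $R$-module $xS/\mfm$ gives $\mfm=xS$, which is (a). Otherwise $R+x^2S$ is a proper subspace of $\KK+xS$, so
\[
\delta\geq\dim S/(R+x^2S)\geq e.
\]
If $\delta=e$, then $x^2S\subset R$ and $\mfm$ is a hyperplane in $xS$. As $\mfm\neq\mfm S$, we have $S(-B)\subsetneq\mfm\subsetneq S(-D)$, which gives (b).

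If $\delta>e$, then $e=2$ and $\delta=3$. Now $S/\KK[[x]]$ is free of rank one over $\KK[[x]]$, and $R/\KK[[x]]$ is its submodule of colength $3$. Hence $R=\KK[[x]]+x^3S$ and $S/R\cong\KK[[x]]/(x^3)$. The annihilator of $S/R$ in $R$ is therefore $x^3S$, which gives (c).
\end{proof}

In kind (a), $D$ is a partition of $2$, $3$, or $4$, giving ten types. In kind (b), either $B=2D$ with $e\in\{2,3\}$, giving five types, or $e=3$ and $B-D$ is a subdivisor of $D$ of degree two, giving four. Kind (c) gives two more. These are the 21 rows of Table~\ref{table}. Note that always $\deg B\leq2\delta$.

\begin{lemma}\label{lemma:kappa}
For each row of Table~\ref{table}, the singularities $R\subset S$ with the given $D$ and $B$ form a non-empty family of dimension $\kappa=\deg B-\delta-1$.
\end{lemma}
\begin{proof}
In kind (a) there is exactly one, and $\kappa=0$.

In kind (b), let $H$ be any hyperplane in $S(-D)$ that contains $S(-B)$ and no larger ideal. Then $\KK+H$ is a local algebra, since $H^2\subset S(-2D)\subset H$. Its fiber is $D$, since $\deg(B-D)\geq2$ prevents $H$ from being an ideal. These $H$ form a dense open subset of a projective space of dimension $\deg(B-D)-1=\kappa$.

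In kind (c), any generator $x$ of $S(-D)$ may be used. Modulo $S(-3D)$ it depends on four parameters, and the generators giving the same ring are the $ax+bx^2$ with $a\neq0$. This leaves $2=\kappa$ parameters.
\end{proof}

\subsection{Normal Forms}\label{sec:normal}
The results of this subsection are needed only to match our types with those of \cite{BIV}.

\begin{prop}\label{prop:normal}
If $\operatorname{char}\KK\neq2,3$ and $\delta\leq3$, the type determines $R$ up to an automorphism of $S$. In kind \textup{(b)}, with $D=\sum a_jP_j$ and $B=\sum b_jP_j$, one may take $\mfm$ to consist of those $f\in S(-D)$ for which the coefficients of the $t_j^{b_j-1}$ with $b_j>a_j$ add up to zero.
\end{prop}
\begin{proof}
Kind (a) is clear. In kind (c), choose parameters with $x=t_1^2$ or $x=t_1+t_2$. In kind (b), write $\mfm=\ker\psi$ for a functional $\psi$ on $S(-D)$. Consider a branch with $b>a$, omitting the index $j$. By minimality of $B$, we have $\psi(t^{b-1})\neq0$. For $a\leq k\leq b-2$, replacing $t$ by $t+ct^{b-k}$ adds $kc\,\psi(t^{b-1})$ to $\psi(t^k)$ and does not change $\psi$ on higher powers. Since $1\leq k\leq4$, we can make $\psi(t^k)$ vanish for $k=b-2,\ldots,a$ in turn. Finally, rescale $t$ so that $\psi(t^{b-1})=1$.
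\end{proof}

Up to rescaling the $t_j$, these are the rings listed in \cite[\S5.2]{BIV}.

\begin{ex}[{\bf 3.2.d}]
For $D=(2,1)$ and $B=(3,2)$, the coefficients of $t_1^2$ and $t_2$ must add up to zero. So $R$ is topologically generated by $t_1^2-t_2$, $t_1^3$, and $t_2^2$.
\end{ex}

\begin{rem}
In characteristics $2$ and $3$, the $(3,4)$-cusp has two analytic forms \cite{GK}. There the 21 types must be understood as the 21 gap functions $A\mapsto\dim S/(R+S(-A))$ of \cite{BIV}. In every characteristic, the gap function determines $D$ and $B$, and conversely. Indeed, its value at $A\neq0$ equals its value at $\min(A,B)$, so let $0\neq A\leq B$. In kinds (a) and (b) the value is $\deg\min(A,D)-1$, increased by one in kind (b) if $\max(A,D)=B$. In kind (c) it is $\deg A-k$, where $k$ is least with $kD\geq A$.
\end{rem}

\section{The Genus Bound}\label{sec:bound}
\begin{lemma}[Hopf]\label{lemma:hopf}
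Let $V_1\otimes V_2\to V_3$ be a linear map of finite-dimensional spaces, with $V_1,V_2\neq0$, that kills no non-zero $v_1\otimes v_2$. Then $\dim V_3\geq\dim V_1+\dim V_2-1$.
\end{lemma}
\begin{proof}
The projectivized kernel has codimension at most $\dim V_3$ and misses the Segre variety, which has dimension $\dim V_1+\dim V_2-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Write $h^i=\dim H^i(\CO_C(1))$, so that $h^0\geq n+1$ and $h^0-h^1=d+1-\rho_a$. A non-zero section of $\CO_C(1)$ defines an injection $\CO_C\to\CO_C(1)$ whose cokernel has finite support, and hence a surjection on $H^1$. If $h^1>0$, Lemma~\ref{lemma:hopf} therefore applies to
\[
H^0(\CO_C(1))\otimes H^1(\CO_C(1))^*\to H^1(\CO_C)^*
\]
and gives $h^0+h^1\leq\rho_a+1$. Then $2h^0\leq d+2$, contradicting $d<2n$. So $h^1=0$, and $\rho_a=d+1-h^0\leq d-n$.
\end{proof}

Recall that $\rho_a-\rho_g$ is the sum of the singularity degrees of a curve.

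\begin{cor}\label{cor:bound}
Let $M\subset H^0(X,\mcL)$ be a basepoint free subspace of codimension $k$, where $2k<d-2\rho_g$. Then $M$ maps $X$ birationally onto a curve whose singularity degrees add up to at most $k$.
\end{cor}
\begin{proof}
By Riemann--Roch, the image $C$ spans $\PP^{n'}$ with $n'=d-\rho_g-k>d/2$. Since $\deg C\geq n'$, the map has degree $d/\deg C<2$. So it is birational, and Theorem~\ref{thm:1} gives $\rho_a(C)\leq d-n'=\rho_g+k$.
\end{proof}

\section{Singularities of Projections}\label{sec:project}
\subsection{Reading Off the Type}
We adopt the hypotheses of Theorem~\ref{thm:2}. They give $n=d-\rho_g-\ell>\ell$. The projection from $\PP(L)$ is defined by $M=L^\perp\subset H^0(X,\mcL)$, whose basepoints are the points of $\PP(L)\cap X$. Thus Corollary~\ref{cor:bound} proves statement (1). It also shows that the sum $\delta(L)$ of the singularity degrees of $C_L$ is at most $\ell$. From now on $\ell\leq3$, so Proposition~\ref{prop:key} proves statement (3).

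For a point $Q\in C_L$, we write $R_Q\subset S_Q$, $\delta_Q$, $D_Q$, $e_Q$, and $B_Q$ for the data of \S\ref{sec:local}. We regard $D_Q$ and $B_Q$ as divisors on $X$; if $Q$ is smooth, then $e_Q=1$ and $B_Q=0$. By \eqref{eq:embdim}, $e_Q\leq\ell+1$. For any singularity, set
\[
E=\min(B-D,D).
\]
The pair $(D,E)$ determines the type, up to the ambiguity within the exceptional pairs.

For an effective divisor $A$ on $X$, put $\langle A\rangle=H^0(\mcL(-A))^\perp$ and $\lambda_L(A)=\dim L\cap\langle A\rangle$. The spaces $\langle A\rangle$ are exactly the members of the multifiltrations. If $\deg A\leq2\ell+2$, then $\deg\mcL(-A)\geq2\rho_g-1$, so $H^0(\mcL)\to H^0(\mcL|_A)$ is surjective. In this range, $\langle A\rangle$ has dimension $\deg A$, and $\lambda_L(A)$ is the codimension of the image of $M$ in $H^0(\mcL|_A)$. In particular, it is upper semicontinuous in $(A,L)$.

\begin{lemma}\label{lemma:read}
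Let $L\in U$.
\begin{enumerate}
\item[(i)] If $1\leq\deg A\leq2\ell+2$, then $\lambda_L(A)\leq\deg A-1$, with equality if and only if $A\leq D_Q$ for some $Q\in C_L$.
\item[(ii)] If $Q$ is singular and $0\leq A\leq D_Q$, then $\lambda_L(D_Q+A)$ equals $e_Q$ if $0\neq E_Q\leq A$, and equals $e_Q-1$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of $M$ in $H^0(\mcL|_A)$ is non-zero. It is a line exactly when some hyperplane of $M$ vanishes on $A$, that is, when $A$ lies in a fiber.

(ii) Choose $s\in M$ not vanishing at $Q$. The space $M/s$ is spanned by $1$ and the affine coordinates, so $R_Q=M/s+\mfm^2$. Since $\mfm^2\subset S_Q(-2D_Q)$, the number $\lambda_L(D_Q+A)$ is the codimension of $R'+S_Q(-D_Q-A)$ in $S_Q$, where $R'=R_Q+S_Q(-2D_Q)$. By Proposition~\ref{prop:key}, $R'$ equals $\KK+S_Q(-D_Q)$ if $E_Q=0$. Otherwise it is a hyperplane in that space, with conductor $D_Q+E_Q$. The claim follows.
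\end{proof}

By (i), the fibers over the singular points are the maximal divisors $A$ with $2\leq\deg A\leq\ell+1$ and $\lambda_L(A)=\deg A-1$. Then (ii) determines each $E_Q$. This proves statement (2).

\subsection{Families of Schubert Varieties}
Fix a type $\sigma$ with $\delta\leq\ell$. Any $p=(P_1,\ldots,P_r)\in X^r$, with repetitions allowed, turns the coefficient vectors of $\sigma$ into divisors $D,B,E$ on $X$. Consider the conditions
\begin{equation}\label{eq:schubert}
\lambda_L(D)\geq e-1,\qquad\text{and, if }E\neq0,\qquad\lambda_L(D+E)\geq e.
\end{equation}
Adding one point at a time gives a flag $F_\bullet$ with $F_e=\langle D\rangle$ and $F_{e+\deg E}=\langle D+E\rangle$. The Schubert variety of a partition $(a_i)$ is defined by $\dim L\cap F_{n+1+i-a_i}\geq i$ for all $i$. So \eqref{eq:schubert} defines the Schubert variety whose partition has $e-1$ parts equal to $n$, followed by the part $n+1-\deg E$ if $E\neq0$. This is the partition in Table~\ref{table}.

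As $p$ varies, these Schubert varieties form a fiber bundle over $X^r$. Let $\mfS_\sigma\subset X^r\times U$ be its part over $U$, an irreducible closed set. We write $\pi$ for the projection to $U$, which is proper. Let $\mfS^\circ_\sigma$ consist of those $(p,L)$ for which the $P_j$ are distinct and $(D,E)=(D_Q,E_Q)$ for some $Q\in C_L$. Then $N_\sigma=\pi(\mfS_\sigma^\circ)$ is the set $N$ of statement (4).

\begin{prop}\label{prop:open}
The set $\mfS^\circ_\sigma$ is open in $\mfS_\sigma$. If $\delta\geq2$, or $\ell=1$, or $\sigma$ is the cusp and $\ell=2$, then $N_\sigma$ is open in $\pi(\mfS_\sigma)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:read}, we have $\mfS^\circ_\sigma\subset\mfS_\sigma$, and each $(p,L)\in\mfS_\sigma$ has a singular point $Q$ with
\begin{equation}\label{eq:Q}
D\leq D_Q,\qquad\text{and}\qquad 0\neq E_Q\leq E\ \text{ if } D=D_Q\text{ and }E\neq0.
\end{equation}
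By the same lemma, $(p,L)$ fails to lie in $\mfS^\circ_\sigma$ exactly when one of the following holds:
\begin{itemize}
\item two of the $P_j$ coincide;
\item $\lambda_L(D+P)\geq e$ for some $P\in X$;
\item $E=0$ and $\lambda_L(2D)\geq e$;
\item $\lambda_L(D+A)\geq e$ for some coefficient vector $0\leq A<E$.
\end{itemize}
Each condition is closed, the second because $X$ is complete.

For the second claim, it suffices to show that $(p,L)\in\mfS_\sigma$ and $L\in N_\sigma$ imply $(p,L)\in\mfS_\sigma^\circ$, since then $N_\sigma=\pi(\mfS_\sigma)\setminus\pi(\mfS_\sigma\setminus\mfS^\circ_\sigma)$. If $\delta\geq2$, then \eqref{eq:Q} gives $e_Q\geq3$ or $E_Q\neq0$, so $\delta_Q\geq2$. In this case, and when $\ell=1$, the bound $\delta(L)\leq\ell$ forces $Q$ to be the point of type $\sigma$. Comparing degrees in \eqref{eq:Q} gives $(D,E)=(D_Q,E_Q)$, and the $P_j$ are distinct because $Q$ has $r$ branches. If $\ell=2$ and $C_L$ has a cusp, then $\delta_Q=1$, so $(D_Q,E_Q)=(2P_1,0)$.
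\end{proof}

A curve has finitely many singular points, so $\mfS_\sigma^\circ\to N_\sigma$ has finite fibers. We will see in Proposition~\ref{prop:exist} that $\mfS_\sigma^\circ$ is non-empty. Hence the codimension of $N_\sigma$ is the size of the partition minus $r$, and statement (4) follows.

\subsection{Configurations}
Let $\tau=(\sigma_1,\ldots,\sigma_m)$. In this subsection $\delta$, $r$, and $\kappa$ denote the sums of the corresponding numbers for the $\sigma_i$. If $\delta>\ell$, then $U_\tau$ is empty by Corollary~\ref{cor:bound}, so assume that $\delta\leq\ell$. A point $p=(p_1,\ldots,p_m)\in X^r$ gives divisors $D_i$ and $B_i$ as above, and we set $B=\sum B_i$. Then $\deg B\leq2\delta$.

\begin{prop}\label{prop:exist}
The set $U_\tau$ is non-empty, and has codimension $\delta n-r-\kappa$.
\end{prop}
\begin{proof}
Fix $p$ with distinct entries. Choose singularities $R_i$ with fiber $D_i$ and conductor $B_i$ in the completed rings of $X$ at the points of $p_i$. The image $\bar R$ of $\prod R_i$ in $\CO_B$ is a subalgebra of codimension $\delta$. Choose also a generator $\bar s$ of $\mcL|_B$, and let $M_0\subset H^0(\mcL)$ be the preimage of $\bar s\bar R$. Since $\deg B\leq2\ell$, the space $M_0$ has codimension $\delta$ and contains a lift $s$ of $\bar s$. It also contains all sections of $\mcL(-B)$, which has degree greater than $2\rho_g$. Hence $M_0$ is basepoint free.

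By Corollary~\ref{cor:bound}, $M_0$ maps $X$ birationally onto a curve $C_0$ of total singularity degree at most $\delta$. The coordinate ring of $C_0\cap\{s\neq0\}$ is generated by $M_0/s$. So it is contained in
\[
\{f\in\CO_X(\{s\neq0\})\ :\ f|_B\in\bar R\},
\]
which already has codimension $\delta$ in $\CO_X(\{s\neq0\})$. The two rings must therefore be equal, and the singularities of $C_0$ are exactly the $R_i$.

The secant variety of $C_0$ has dimension at most $3\leq n$. By \eqref{eq:embdim}, its Zariski tangent spaces have dimension at most $\ell+1\leq n$. A general center of projection to $\PP^n$ misses the secant variety and the tangent spaces at the singular points. Thus a dense open set of $(n+1)$-dimensional subspaces $M\subset M_0$ embed $C_0$, and for these $L=M^\perp$ lies in $U_\tau$.

Conversely, let $L\in U_\tau$ have its branches at $p$. It determines the $R_i$. If $s\in M$ vanishes nowhere on $B$, then $M/s\subset R_i$ for all $i$. So $M\subset M_0$ holds exactly when $\bar s$ is $s|_B$ times a unit of $\bar R$. In that case $M$ embeds $C_0$, because $C_0\to C_L$ is birational and both curves have the same arithmetic genus.

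By Lemma~\ref{lemma:kappa}, the triples $((R_i),\bar s,M)$ form a family of dimension $\kappa+\deg B+(n+1)(\ell-\delta)$. The triples giving one $L$ form a family of dimension $\dim\bar R=\deg B-\delta$. Each $L$ arises from finitely many $p$, so
\[
\dim U_\tau=r+\kappa+\delta+(n+1)(\ell-\delta)=\dim G(\ell,V)-(\delta n-r-\kappa).\qedhere
\]
\end{proof}

The expression $\delta n-r-\kappa$ is additive in $\tau$, and for a single type it is the entry of Table~\ref{table}. It remains to prove the following.

\begin{prop}\label{prop:closed}
The set $U_\tau$ is locally closed.
\end{prop}
\begin{proof}
For $L\in U$ and an effective divisor $A$ of degree $a$, put
\[
\mu_L(A)=\sum_{Q\in C_L}\dim S_Q/(R_Q+S_Q(-A)),\qquad B_L=\sum_{Q\in C_L}B_Q.
\]
Then $\mu_L(A)\leq\delta(L)$, with equality if and only if $A\geq B_L$. If $s\in M$ vanishes nowhere on $A$, then $\mu_L(A)$ is the codimension of the subalgebra of $\CO_A$ generated by $M/s$. This is the dimension of the cokernel of $\Sym^aM\to H^0(\mcL^{\otimes a}|_A)$, so $\mu_L(A)$ is upper semicontinuous in $(A,L)$. Since $\deg B_L\leq6$, the number $\delta(L)$ is the maximum of $\mu_L$ on the complete variety $X^6$. So it too is upper semicontinuous.

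Let $Y\subset X^r\times U$ be the closed set on which $\mu_L(B)\geq\delta$ and $(p_i,L)\in\mfS_{\sigma_i}$ for all $i$. Let $Y^\circ\subset Y$ be the open set on which the $r$ points are distinct, $\delta(L)\leq\delta$, and $(p_i,L)\in\mfS^\circ_{\sigma_i}$ for all $i$. Listing the branches shows that $U_\tau\subset\pi(Y^\circ)$. We claim that $Y^\circ=Y\cap\pi^{-1}(U_\tau)$. This gives $U_\tau=\pi(Y)\setminus\pi(Y\setminus Y^\circ)$, which is locally closed.

Let $(p,L)\in Y$ with $\delta(L)\leq\delta$, and let $Q_i$ be the singular point with $D_i\leq D_{Q_i}$. Then $\mu_L(B)=\delta(L)=\delta$, so $B\geq B_L$. In particular, every singular point is among the $Q_i$.

If $(p,L)\in Y^\circ$, the $Q_i$ are distinct, have the same $(D,E)$ as the $\sigma_i$, and satisfy $B_{Q_i}\leq B_i$. So $Q_i$ has type $\sigma_i$, or else $\sigma_i$ is of kind (c) and $Q_i$ is of kind (b). The latter contradicts $\delta(L)=\delta$. Hence $L\in U_\tau$.

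If instead $L\in U_\tau$, then $B$ and $B_L$ have the same degree, so they are equal. As $C_L$ has $m$ singular points with $r$ branches in all, the $Q_i$ are distinct, and so are the entries of $p$. Comparing total degrees gives $D_i=D_{Q_i}$, and then $B_i=B_{Q_i}$. Hence $(p,L)\in Y^\circ$.
\end{proof}

This establishes statement (5), and with it Theorem~\ref{thm:2}.

\begin{rem}\label{rem:literal}
Let $\sigma$ be of kind (a) or (b), with $\delta\leq\ell$. The locally closed set $U_{(\sigma)}$ has the same dimension as the irreducible variety $\pi(\mfS_\sigma)$ containing it, so it is open and dense there.

Now let $\sigma$ be the node and $\ell\geq2$, and let $\sigma'$ be the cusp. Letting $P_1=P_2$ in \eqref{eq:schubert} shows that $U_{(\sigma')}$ lies in $\overline{N_\sigma}\setminus N_\sigma$. But its closure $\pi(\mfS_{\sigma'})$ contains the non-empty subset $U_{(\sigma',\sigma)}$ of $N_\sigma$. So $N_\sigma$ is not locally closed. The same argument applies when $\ell=3$, $\sigma$ is the cusp, and $\sigma'$ is the $(3,4,5)$-cusp. Thus the exceptions in statement (4) are necessary.
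\end{rem}

\end{document}
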